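\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{On the Optimal Stretch of Hopsets and Pairwise Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(\alpha,\beta)$-hopset of an undirected weighted $n$-vertex graph is a set of shortcut edges that gives every pair of vertices a path with at most $\beta$ edges and stretch at most $\alpha$. With about $n^{1+1/k}$ edges, the construction of Thorup and Zwick achieves stretch $2k-1$ for $\beta=2$. Huang and Pettie asked what can be achieved with three, four, or any other fixed number of hops. The leading term of the optimal stretch has been open for every $\beta\ge3$.

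We show that it is $4k/\beta$. For every $\beta\ge2$, we construct hopsets of size $\widetilde O(n^{1+1/k})$ with hopbound $\beta$ and stretch $4k/\beta+O(\log k)$. The construction chooses its centers by a doubly stochastic scaling of an exponential kernel on the graph metric. Conversely, we prove that stretch below $4k/\beta-7$ requires $\Omega(n^{1+1/k})$ edges. This lower bound is \emph{unconditional}: it does not assume the Erd\H{o}s girth conjecture. The same proof shows that an emulator with $o(n^{1+1/k})$ edges and hop-diameter $\beta$ must have stretch at least $2k-\beta$ on some graphs, even if the conjecture is false.

We also obtain hopsets of size $\widetilde O(m^{1+1/k})$ and stretch $2k/(\beta-1)+O(\log k)$ for $m$-edge graphs, and pairwise spanners with $h$ edges per pair and stretch $2k/(h+1)+O(\log k)$. Under the girth conjecture, both are optimal up to the additive term. The first matches a recent lower bound of Kadria and Roditty.
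\end{abstract}

\tableofcontents

\section{Introduction}

Hopsets and pairwise spanners are two ways of summarizing the distances of a graph by a small number of edges. Each has three parameters: a size, a stretch, and a bound on the number of edges spent on a single pair. In this paper we determine the leading term of the tradeoff between these parameters when the stretch is large.

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m$ edges and positive weights. For a set $H$ of vertex pairs, $G\cup H$ is obtained by adding every $\{x,y\}\in H$ as an edge of weight $d_G(x,y)$. The edges of $G\cup H$ are called \emph{hops}. The set $H$ is an \emph{$(\alpha,\beta)$-hopset} if every $u,v\in V$ are joined in $G\cup H$ by a path with at most $\beta$ hops and weight at most $\alpha\cdot d_G(u,v)$. We call $\alpha$ the \emph{stretch} and $\beta$ the \emph{hopbound}.

For $\mathcal P\subseteq V^2$, a \emph{$\mathcal P$-pairwise $\alpha$-spanner} is a subgraph that preserves the distances of the pairs in $\mathcal P$ up to a factor $\alpha$. Its \emph{size overhead} is its number of edges divided by $|\mathcal P|$. We write $\Lambda\ge2$ for an upper bound on the ratio of the largest to the smallest distance in $G$. The notation $\widetilde O$ hides factors polynomial in $\log n$ and $\log\Lambda$.

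\subsection{Hopsets with a Prescribed Hopbound}

The distance oracle of \cite{TZ05} is a $(2k-1,2)$-hopset of size $O(kn^{1+1/k})$. This was observed by Huang and Pettie \cite{HP19}, who asked whether this tradeoff is optimal, and which tradeoffs are available for other fixed hopbounds, such as $3$ or $4$.

For size about $n^{1+1/k}$, the results of \cite{BP20,NS22} give stretch $O(c)$ with hopbound $O(k^{1+2/\ln c}/c)$, and \cite{NS22} shows that $\alpha\beta=\Omega(k)$. These bounds agree up to a constant factor when $\alpha\ge k^{\delta}$ for a constant $\delta>0$. The missing constant sits in the exponent of $n$, so for given $\alpha$ and $\beta$ it amounts to a polynomial gap in the size.

Two recent papers address this constant. Chechik, Lifshitz, Kadria and Roditty \cite{CLKR26} obtain stretch $k$ with five hops and size $\widetilde O(n^{1+1/k})$. With size $\widetilde O(mn^{1/k})$, they obtain stretch $\frac65k+7$ with three hops and stretch $k$ with four. Kadria and Roditty \cite{KR26} show that stretch $\frac{2k-\beta-1}{\beta-1}$ requires $\Omega(m^{1+1/k})$ edges on sparse graphs. Their bound assumes the Erd\H{o}s girth conjecture, which asserts that there are graphs with $\Omega(n^{1+1/k})$ edges and girth larger than $2k$. For $\beta=2$ it matches the known upper bound. For every $\beta\ge3$ a gap remained.

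\medskip
\noindent{\bf Our Results:} For every $\beta\ge2$ we construct a hopset with hopbound $\beta$, size $\widetilde O(n^{1+1/k})$ and stretch $\frac{4k}{\beta}+O(\log k)$ (Theorem \ref{thm:upper}). We also prove, with no conjecture, that stretch below $\frac{4k}\beta-7$ requires $\Omega(n^{1+1/k})$ edges (Theorem \ref{thm:lower}). Thus, for $\alpha\gg\log(\alpha\beta)$ and polynomially bounded weights, the optimal size of an $(\alpha,\beta)$-hopset is
\[n^{1+\frac{4+o(1)}{\alpha\beta}}~.\]
Here $n\to\infty$ first, and the $o(1)$ term tends to $0$ as $\alpha/\log(\alpha\beta)\to\infty$. See Table \ref{tab} for small hopbounds.

Our lower bound also applies to emulators. An emulator with hop-diameter $\beta$ and stretch $\alpha$ needs $\Omega(n^{1+1/k})$ edges whenever $\alpha+\beta<2k$ (Theorem \ref{thm:emulator}). So even if the girth conjecture is false, the leading term $2k$ of Thorup and Zwick cannot be improved by any structure whose estimates are sums of $o(k)$ stored distances along a walk. Other settings in which the conjecture was bypassed include additive spanners \cite{Woo06} and degree-fault-tolerant spanners \cite{BL26}.

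\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
 & \multicolumn{3}{c||}{General graphs} & \multicolumn{2}{c|}{Sparse graphs}\\
$\beta$ & Previous upper & Previous lower$^*$ & \textbf{New, tight} & Previous upper & \textbf{New, tight}$^*$\\
\hline
$3$ & $2k$ & $k$ & $4k/3$ & $6k/5$ & $k$\\
$4$ & $2k$ & $2k/3$ & $k$ & $k$ & $2k/3$\\
$5$ & $k$ & $k/2$ & $4k/5$ & $k$ & $k/2$\\
any fixed & $O(k/\beta)$ & $2k/(\beta-1)$ & $4k/\beta$ & $O(k/\beta)$ & $2k/(\beta-1)$\\
\hline
\end{tabular}
\caption{Leading term of the stretch for size $\widetilde O(n^{1+1/k})$. Previous bounds are from \cite{TZ05,BP20,NS22,CLKR26,KR26}. A star marks a lower bound, or a claim of tightness, that assumes the girth conjecture.}
\label{tab}
\end{table}

\subsection{Sparse Graphs and Pairwise Spanners}

Kadria and Roditty \cite{KR26} left open the problem of matching their lower bound for $\beta\ge3$.

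Neiman and Shabat \cite{NS24} studied the size overhead of pairwise spanners with about $n^{1+1/k}$ pairs. For stretch $\Theta(\alpha)$, they proved that it is $\Omega(k/\alpha)$ and $O(k^{1+2/\ln\alpha}/\alpha)$. For unweighted graphs, Chechik and Lifshitz \cite{CL26} constructed spanners of size about $n^{1+1/k}$ in which pairs at distance $d$ have stretch $2k/d+O(\log d)$.

\medskip
\noindent{\bf Our Results:} We construct hopsets with hopbound $\beta$, size $\widetilde O(m^{1+1/k})$ and stretch $\frac{2k}{\beta-1}+O(\log k)$ (Theorem \ref{thm:sparse}). This solves the problem of \cite{KR26} up to the additive term.

We also construct pairwise spanners for weighted graphs with $h|\mathcal P|+k^{O(\log k)}\cdot\widetilde O(n^{1+1/k})$ edges and stretch $\frac{2k}{h+1}+O(\log k)$ (Theorem \ref{thm:pairwise}). Under the girth conjecture, the leading term is optimal.

Some gaps remain. The term $O(\log k)$ hides a large absolute constant, so we improve on \cite{CLKR26} only for large $k$, and we say nothing new about stretch $o(\log k)$. Our sizes carry polylogarithmic factors, including $\log\Lambda$. The lower bounds for sparse graphs and for pairwise spanners remain conditional.

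\subsection{Technical Overview}

In this overview, $q\approx n^{1/k}$.

\subsubsection{Lower Bound}

Take a graph of degree $q$ and girth $2k$, and split every vertex into an entry and an exit joined by a very light edge. Consider a path with $h$ original edges. A sparse hopset with stretch below roughly $2k/h$ must cross most such edges one at a time, and must spend another hop between every two of them. This makes $2h+1$ hops, and explains the bound $4k/\beta$.

We replace the high-girth graph by a random graph. A random graph has cycles of length about $k$, which seems to lose a factor of $2$. We show that a hopset cannot exploit these cycles. Any set of about $nq$ pairs at distance $\ell$ has spectral norm only about $q^{\ell/2}$, although balls of radius $\ell$ have size $q^\ell$. Hence walks with few hops spread at half the rate of arbitrary walks, and those of weight below $2k-O(\beta)$ connect a polynomially small fraction of all pairs. If such walks bypassed many edges of the graph, the hopset would yield a short description of these edges. This is impossible for a random graph.

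\subsubsection{Upper Bound}

Rescale the weights so that the path to be approximated has length about $\beta/2$. We must then spend two hops per unit of length, and the total weight may be about $2k$.

The main new ingredient is the choice of centers. We scale the matrix $q^{-d(x,y)}$ into a symmetric doubly stochastic matrix $q^{-d(x,y)-z(x)-z(y)}$. From its row, every vertex $x$ picks a nearby center. With $\widetilde O(nq)$ edges we can then provide a hop between $x$ or its center, and $y$ or its center, whenever
\[d(x,y)\pm z(x)\pm z(y)\le1~.\]
The sign is plus for a vertex and minus for its center. So a large $z(x)$ makes $x$ expensive and makes its center cheap by exactly the same amount. A greedy walk turns this cancellation into two hops per unit of length, for any function $z$. Matrix scaling is classical \cite{SK67}, and exponential weighting of distances underlies the random shifts of \cite{MPX13}. We are not aware of an earlier use of scaling for hopsets or spanners.

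The centers are close to their vertices only where balls grow slowly. A vertex with fast growth is instead used to cross a long portion of the path in three hops, through sampled centers as in \cite{TZ05}. We rank vertices by density, in the spirit of \cite{MN07}. As in \cite{CL26}, we remove the dense vertices, sample centers only among the remaining ones, and serve shorter subpaths with nearer centers. A three-hop path through two centers at distance $r$ has weight about $4r$, which is too much when $r>k/2$. To avoid this loss we pair a distant center with a closer one, so that the two distances add up to about $k$ at most.

\subsection{Organization}

Section \ref{sec:pre} fixes notation. The lower bounds are proved in Section \ref{sec:lower}, and the main upper bound in Section \ref{sec:upper}. Section \ref{sec:more} treats sparse graphs and pairwise spanners.

\section{Preliminaries}\label{sec:pre}

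We write $d(x,y)$ for $d_G(x,y)$. For $U\subseteq V$ and $x\in V$, let $B_U(x,r)=\{y\in U: d(x,y)\le r\}$. Distances are always measured in the whole graph. The size of a graph or a hopset is its number of edges. The symbol $\log$ denotes the base-$2$ logarithm.

We use the following two results.

\begin{theorem}[\cite{TZ05,HP19}]\label{thm:TZ}
For every integer $k\ge1$, every $n$-vertex graph has a $(2k-1,2)$-hopset, and a spanner with stretch $2k-1$ for all pairs, each of size $O(kn^{1+1/k})$.
\end{theorem}

\begin{theorem}[\cite{ES23}; Theorem 1 of \cite{NS24} with $\epsilon=1/k$]\label{thm:ES}
For every $n$-vertex graph, integer $3\le k\le\log n$ and set of pairs $\mathcal P$, there is a $\mathcal P$-pairwise $(1+\frac1k)$-spanner of size $O(|\mathcal P|\cdot k^{O(\log k)}+n\log k+n^{1+1/k})$.
\end{theorem}

\section{Lower Bounds for Hopsets}\label{sec:lower}

In this section $k>1$ is real, all parameters except $N$ are fixed, $N\to\infty$, and $q=N^{1/k}$. We write $A\lesssim B$ for $A\le B\cdot(\log N)^{O(1)}$.

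\subsection{The Base Graph}

Fix an integer $h\ge1$ and $\chi\in\{0,1\}$. The random graph $\Gamma$ has layers $X_0,\dots,X_h$, each with $N$ vertices. Every pair in $X_{i-1}\times X_i$ is an edge of weight $1$ with probability $q/N$. We call these edges \emph{main}. If $\chi=1$, there is an additional layer of $\lceil N/q\rceil$ \emph{hubs}. Every pair consisting of a hub and a vertex of $X_0$ is an edge of weight $\frac12$ with probability $\frac qN\log^2N$. All choices are independent.

By the Chernoff bound, with probability $1-o(1)$ every vertex has $1\pm o(1)$ times the expected number of neighbors in each adjacent layer. In this case we say that $\Gamma$ is \emph{nearly regular}.

We first count walks between arbitrary sets when every step uses an independent random graph.

\begin{lemma}\label{lem:walks}
Let $s$ be a constant, and let $Y_0,\dots,Y_s$ be sets of size at most $N$. Let $B_i\subseteq Y_{i-1}\times Y_i$ be independent random sets, where $B_i$ contains each pair independently with probability at most $p_i$. Suppose that $f_i=p_i|Y_i|$ and $g_i=p_i|Y_{i-1}|$ are at least $1$. Put
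\[\mu=\frac{f_1\cdots f_s}{|Y_s|}=\frac{g_1\cdots g_s}{|Y_0|}~,\qquad \nu=\max_{0\le j\le s}\ \prod_{i\le j}g_i\prod_{i>j}f_i~.\]
Let $W(S,T)$ be the number of walks from $S$ to $T$ whose $i$-th step is in $B_i$. With probability $1-O(1/N)$, all $S\subseteq Y_0$ and $T\subseteq Y_s$ satisfy
\[W(S,T)\lesssim\mu|S||T|+\sqrt{\nu|S||T|}~.\]
\end{lemma}

\begin{proof}
We use induction on $s$. For $s=0$ we have $W(S,T)=|S\cap T|\le\sqrt{|S||T|}$. Let $s\ge1$. Reversing the sequence exchanges $f$ with $g$ and preserves $\mu$ and $\nu$, so it suffices to treat $|S|\le|T|$. With the required probability, for all $i$, every vertex of $Y_{i-1}$ has $\lesssim f_i$ neighbors in $B_i$.

For a power of two $t$, let $S_t$ be the set of vertices of $Y_{s-1}$ that are reached from $S$ by at least $t$ and fewer than $2t$ walks. There are $O(\log N)$ relevant values of $t$. Let $e(S_t,T)$ be the number of pairs of $B_s$ in $S_t\times T$, so that $W(S,T)\le\sum_t2t\cdot e(S_t,T)$.

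The set $S_t$ does not depend on $B_s$. For a given size of $T$, there are $N^{O(|T|)}$ choices of $(S,T,t)$. By the Chernoff bound and a union bound, $e(S_t,T)\le6p_s|S_t||T|+O(|T|\log N)$ for all of them. Combining this with the degree bound gives
\[e(S_t,T)\lesssim p_s|S_t||T|+\min\{|T|,f_s|S_t|\}~.\]
Since $\sum_tt|S_t|\lesssim|S|f_1\cdots f_{s-1}$, the first term contributes $\lesssim\mu|S||T|$ to $W(S,T)$.

For the second term, let $\mu',\nu'$ be the parameters of the first $s-1$ steps. Then $\mu'\le\mu'g_s=\mu$ and $\nu'f_s\le\nu$. By induction, $t|S_t|\lesssim\mu'|S||S_t|+\sqrt{\nu'|S||S_t|}$. So for nonempty $S_t$ there are two cases. If $t\lesssim\mu'|S|$, then $t|T|\lesssim\mu|S||T|$. If $t\sqrt{|S_t|}\lesssim\sqrt{\nu'|S|}$, then
\[t\cdot\min\{|T|,f_s|S_t|\}\le t\sqrt{f_s|S_t||T|}\lesssim\sqrt{\nu|S||T|}~.\qedhere\]
\end{proof}

The next lemma bounds the spectral norm of every sparse set of nearby pairs. Its proof uses color-coding \cite{AYZ95} and the usual passage from discrepancy to norm (see \cite{BL06}).

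\begin{lemma}\label{lem:norm}
Fix a constant $L$. With probability $1-o(1)$, the following holds for every positive half-integer $\ell\le L$. If $F$ is a set of at most $3hNq$ pairs, each at distance at most $\ell$ in $\Gamma$, then its adjacency matrix satisfies $\|F\|\lesssim q^{(\ell+1+\chi)/2}$.
\end{lemma}

\begin{proof}
A shortest path of weight at most $L$ has at most $\lceil2L\rceil$ edges. Before sampling $\Gamma$, fix $O(\log N)$ colorings of its potential edges with $\lceil2L\rceil$ colors, with the following property. For every sequence of at most $\lceil2L\rceil$ distinct potential edges, some coloring gives the $i$-th edge color $i$ for all $i$. Random colorings have this property by a union bound.

Fix a coloring and a sequence of layers $Y_0,\dots,Y_s$ that a walk of weight at most $\ell$ could follow. Let $B_i$ be the set of edges of color $i$ between $Y_{i-1}$ and $Y_i$. These sets are independent, so Lemma \ref{lem:walks} applies.

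A step into the hub layer has $f_i\lesssim1$, and every other step has $f_i\lesssim q$. A step into the hub layer followed by a step out of it has weight $1$. Therefore, along a stretch of weight $\ell'$ traversed in either direction, the product of these factors is $\lesssim q^{\ell'}$, multiplied by $q^{1/2}$ if the stretch starts at the hub layer and by $q^{-1/2}$ if it ends there. It follows that $\nu\lesssim q^{\ell+\chi}$ and $\mu\lesssim q^{\ell+\chi}/N$.

Sum over the colorings and the constantly many layer sequences. For all vertex sets $S,T$, the number of pairs in $S\times T$ at distance at most $\ell$ is
\[\lesssim q^{\ell+\chi}|S||T|/N+\sqrt{q^{\ell+\chi}|S||T|}~.\]
The quantity $\mathbf 1_S^\top F\mathbf 1_T$ is at most this number, and also at most $2|F|=O(Nq)$. Using $\min\{a,b+c\}\le\sqrt{ab}+c$, we get
\[\mathbf 1_S^\top F\mathbf 1_T\lesssim q^{(\ell+1+\chi)/2}\sqrt{|S||T|}~.\]
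Finally, $\|F\|$ is attained on nonnegative unit vectors. Their entries below $N^{-2}$ contribute $o(1)$. The other entries fall into $O(\log N)$ dyadic classes, and the last inequality applies to each pair of classes.
\end{proof}

\subsection{Few Edges Can Be Bypassed}

\begin{definition}
Let $H$ be a set of vertex pairs of $\Gamma$, weighted by their distances. A main edge $e$ is \emph{$(T,p)$-bypassed} by $H$ if its endpoints are joined by a walk with at most $p$ steps and weight at most $T$, in which every step is a pair of $H$ or an edge of $\Gamma$ other than $e$.
\end{definition}

The following lemma takes the place of the girth assumption. It is an incompressibility argument, related to the counting arguments of \cite{Mat96,TZ05}.

\begin{lemma}\label{lem:bypass}
Fix $T,p$ and $\gamma>0$ with $T+(1+\chi)p<2k$. There is a constant $c>0$ such that, with probability $1-o(1)$, every set $H$ of at most $cNq$ pairs $(T,p)$-bypasses at most $\gamma Nq$ main edges.
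\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is nearly regular and satisfies Lemma \ref{lem:norm} with $L=T$, and let $|H|\le Nq$. Let $F_\ell$ consist of the pairs of $H$ and the edges of $\Gamma$ of weight $\ell$. The number of walks whose steps have weights $\ell_1,\ell_2,\dots$ is at most $|V(\Gamma)|\prod_i\|F_{\ell_i}\|$. So the number of pairs joined in $\Gamma\cup H$ by a walk with at most $p$ steps and weight at most $T$ is
\begin{equation}\label{eq:few}
\lesssim N\cdot q^{(T+(1+\chi)p)/2}~,\quad\text{which is at most }N^{2-\delta}
\end{equation}
for some constant $\delta>0$ and all large $N$.

Let $\mathcal E$ be the event that $\Gamma$ has these two properties, and that some $H$ of size at most $cNq$ bypasses more than $\gamma Nq$ main edges. We show that $\Pr[\mathcal E]=o(1)$.

Color every edge of $\Gamma$ red or blue, uniformly and independently. Given $\Gamma\in\mathcal E$, fix such an $H$ and one bypass for each bypassed edge, without looking at the colors. Call a bypassed edge \emph{exposed} if it is red and all edges of $\Gamma$ on its bypass are blue. Each bypassed edge is exposed with probability at least $2^{-p-1}$. Hence, with probability at least $2^{-p-2}$, at least $M=\lceil2^{-p-2}\gamma Nq\rceil$ edges are exposed.

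For any set $H'$ of pairs with positive half-integer weights at most $T$, let $Q(H')$ be the set of pairs joined by a walk with at most $p$ steps and weight at most $T$ that uses only $H'$ and blue edges. By (\ref{eq:few}), the following event has probability at least $2^{-p-2}\Pr[\mathcal E]$:
\begin{quote}
some $H'$ of size at most $cNq$ has $|Q(H')|\le N^{2-\delta}$, and $Q(H')$ contains at least $M$ red main edges.
\end{quote}
Now condition on the set of blue edges. This determines $Q(H')$ for every $H'$. Each remaining potential main edge is red independently with probability at most $q/N$. For a fixed $H'$, the event thus has probability at most
\[\left(\frac{e\cdot N^{2-\delta}\cdot q}{N\cdot M}\right)^M=\left(O(N^{-\delta})\right)^M~.\]
There are at most $N^{3cNq}$ choices of $H'$. For a small enough constant $c$, the union bound gives $o(1)$.
\end{proof}

\subsection{Emulators and Hopsets}

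An \emph{$\alpha$-emulator with hop-diameter $\beta$} for $G$ is a weighted graph on $V$ in which every edge $\{x,y\}$ has weight at least $d_G(x,y)$, and every $u,v$ are joined by a path with at most $\beta$ edges and weight at most $\alpha\cdot d_G(u,v)$.

\begin{theorem}\label{thm:emulator}
Fix an integer $\beta\ge1$ and reals $\alpha\ge1$ and $k$ with $\alpha+\beta<2k$. For infinitely many $n$ there is an unweighted $n$-vertex graph for which every $\alpha$-emulator with hop-diameter $\beta$ has $\Omega(n^{1+1/k})$ edges.
\end{theorem}

\begin{proof}
Take $\Gamma$ with $h=1$ and $\chi=0$. The edge set of the emulator $(\alpha,\beta)$-bypasses all $(1-o(1))Nq$ edges of $\Gamma$. Apply Lemma \ref{lem:bypass} with $\gamma=\frac12$.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix an integer $\beta\ge2$ and reals $\alpha\ge1$ and $k$ with $\alpha<\frac{4k}\beta-7$. For infinitely many $n$ there is an $n$-vertex graph, with edge weights bounded between two positive constants, for which every $(\alpha,\beta)$-hopset has $\Omega(n^{1+1/k})$ edges.
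\end{theorem}

\begin{proof}
Write $\beta=2h+\chi$ with $\chi\in\{0,1\}$. For a constant $\eta>0$, put
\[T=\alpha\left(\tfrac\beta2+(h+1)\eta\right)+\tfrac\beta2~,\qquad p=\beta+h~.\]
Since $(1+\chi)p\le3\beta$ and $(\alpha+7)\frac\beta2<2k$, we can fix $\eta$ so small that $T+(1+\chi)p<2k$. Fix a nearly regular $\Gamma$ that satisfies Lemma \ref{lem:bypass} with $\gamma=\frac14$ and some $c\le\frac14$.

We build $G$ from $\Gamma$ as follows. An edge of weight $\eta$ is called \emph{light}.
\begin{itemize}
\item Every $x\in X_i$ is split into two vertices $x^-,x^+$, joined by a light edge.
\item A main edge between $x\in X_{i-1}$ and $y\in X_i$ becomes the edge $\{x^+,y^-\}$.
\item If $\chi=1$, an edge between a hub $w$ and $x\in X_0$ becomes $\{w,x^+\}$. In addition, every hub receives $\lceil q\rceil$ new leaves, attached by light edges.
\end{itemize}
The graph $G$ has $n=\Theta(N)$ vertices. Contracting its light edges gives back $\Gamma$ and does not increase distances. Suppose that $H$ is an $(\alpha,\beta)$-hopset of $G$ with $|H|\le cNq$, and let $\bar H$ be its image in $\Gamma$.

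Choose a random pair $u,v$ as follows. If $\chi=0$, let $x_0$ be uniform in $X_0$ and put $u=x_0^-$. If $\chi=1$, let $u$ be a uniform leaf, and let $x_0\in X_0$ be a uniform neighbor of its hub. For $i=1,\dots,h$, let $x_i\in X_i$ be a uniform neighbor of $x_{i-1}$. Put $e_i=\{x_{i-1}^+,x_i^-\}$ and $v=x_h^+$. These choices define a $u$--$v$ path of weight $\frac\beta2+(h+1)\eta$.

By near regularity, any given main edge is one of the $e_i$ with probability at most $(1+o(1))/(Nq)$. So the probability that $\bar H$ bypasses some $e_i$ is at most $\frac14+o(1)$. If $\chi=1$, there are at least $N$ leaves, and given $u$, each $x_i$ takes any particular value with probability at most $(1+o(1))/q$. So the probability that $H$ joins $u$ to an endpoint of some $e_i$ is at most $c+o(1)$. Fix a choice for which neither event occurs.

Let $P$ be a simple $u$--$v$ path in $G\cup H$ with at most $\beta$ hops and stretch at most $\alpha$. Suppose that $P$ does not use some $e_i$ as an edge of $G$. Then $P$ and the rest of the chosen path together project to a walk in $\Gamma\cup\bar H$ between $x_{i-1}$ and $x_i$. This walk has at most $p$ steps and weight at most $T$, so it bypasses $e_i$, a contradiction.

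Hence $P$ uses all of $e_1,\dots,e_h$. These edges are pairwise disjoint and contain neither $u$ nor $v$. So $P$ has another hop before the first of them, between every two of them, and after the last. If $\chi=1$, it has at least two hops before the first. Thus $P$ has at least $2h+1+\chi=\beta+1$ hops, a contradiction. We conclude that $|H|>cNq=\Omega(n^{1+1/k})$.
\end{proof}

\section{An Upper Bound for Hopsets}\label{sec:upper}

From now on, $2\le k\le\log n$ is an integer and $q=kn^{1/k}$.

\subsection{Warm Up: Hopsets via Matrix Scaling}

We first treat a set $L\subseteq V$ in which balls grow slowly. Precisely, we assume that there are radii $0<R\le\rho/3$ such that
\begin{equation}\label{eq:slow}
\sum_{y\in L:\ R<d(x,y)\le\rho}q^{-d(x,y)}\le\frac12\qquad\text{for every }x\in L~.
\end{equation}

\begin{lemma}\label{lem:scaling}
Assume (\ref{eq:slow}). There are a function $z:L\to[0,\infty)$, centers $c(x)\in B_L(x,R)$ for $x\in L$, and a set $H_L$ of $O(nq\log^3n)$ pairs with the following property. Put $p(x,+1)=x$ and $p(x,-1)=c(x)$. If $x,y\in L$ and $\sigma,\sigma'\in\{\pm1\}$ satisfy
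\[d(x,y)\le\rho/3\qquad\text{and}\qquad d(x,y)+\sigma z(x)+\sigma'z(y)\le1~,\]
then $p(x,\sigma)$ and $p(y,\sigma')$ are equal or form a pair of $H_L$.
\end{lemma}

\begin{proof}
For $x,y\in L$, let $M(x,y)=q^{-d(x,y)}$ if $d(x,y)\le\rho$, and $M(x,y)=0$ otherwise. Consider the function
\[\Psi(\xi)=\frac12\sum_{x,y\in L}M(x,y)e^{\xi_x+\xi_y}-\sum_{x\in L}\xi_x\qquad(\xi\in\mathbb R^L)~.\]
It is at least $\sum_x(\frac12e^{2\xi_x}-\xi_x)$, so it attains its minimum. At a minimizer, write $e^{\xi_x}=q^{-z(x)}$. The gradient vanishes there, which says that every row of the symmetric matrix
\[\Pi(x,y)=M(x,y)\cdot q^{-z(x)-z(y)}\]
sums to $1$. Since $q^{-2z(x)}=\Pi(x,x)\le1$, we have $z\ge0$. Hence $\Pi\le M$, and by (\ref{eq:slow}) the row of $x$ has mass at least $\frac12$ on $B_L(x,R)$.

Let $\lambda=6\ln n$, and draw $\theta_y\in(0,1)$ uniformly and independently for each $y\in L$. For a given $x$, the probability that no $y\in B_L(x,R)$ has $\theta_y\le\lambda\Pi(x,y)$ is at most $e^{-\lambda/2}=n^{-3}$. Let $c(x)$ be such a vertex $y$, and define
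\[H_L=\left\{\{y,y'\}:\ y\ne y',\ \theta_y\theta_{y'}\le\lambda^2q\cdot\Pi(y,y')\right\}~.\]
For $t\le1$ we have $\Pr[\theta_y\theta_{y'}\le t]=t(1+\ln\frac1t)$. So for every $t\ge0$ this probability is $O((t+n^{-2})\log n)$. The entries of $\Pi$ sum to $|L|$, and therefore $\mathbb E|H_L|=O(nq\log^3n)$. Fix an outcome in which all centers exist and $|H_L|=O(nq\log^3n)$.

We claim that $p=p(x,\sigma)$ satisfies
\[\theta_p\le\lambda\cdot q^{-z(p)-d(x,p)+\sigma z(x)}~.\]
For $\sigma=-1$ this is the definition of $c(x)$. For $\sigma=+1$ the right-hand side equals $\lambda\ge1$. Multiply this inequality by the corresponding one for $p'=p(y,\sigma')$, and use $d(p,p')\le d(p,x)+d(x,y)+d(y,p')\le\rho$. We get
\[\theta_p\theta_{p'}\le\lambda^2\cdot\Pi(p,p')\cdot q^{d(x,y)+\sigma z(x)+\sigma'z(y)}\le\lambda^2q\cdot\Pi(p,p')~.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:route}
Assume (\ref{eq:slow}), and let $\beta\ge2$ be an integer. Let $x_0,\dots,x_s$ be a shortest path in $G$ whose vertices lie in $L$, with weight $\ell\le\min\{\beta/2,\rho/3\}$. Then $G\cup H_L$ contains an $x_0$--$x_s$ walk with at most $\beta$ hops and weight at most $\ell+2R\beta$. If $\beta$ is even, at most $\beta/2-1$ of these hops are not in $H_L$.
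\end{lemma}

\begin{proof}
Let $t_i=d(x_0,x_i)$ and $z_i=z(x_i)$. A \emph{state} $(i,\sigma)$ stands for the vertex $p(x_i,\sigma)$. Define
\[\inn(i,\sigma)=t_i+\sigma z_i~,\qquad\out(i,\sigma)=t_i-\sigma z_i~.\]
By Lemma \ref{lem:scaling}, for $j\ge i$ we can move from $(i,\sigma)$ to $(j,\sigma')$ with at most one hop of $H_L$ whenever $\inn(j,\sigma')\le\out(i,\sigma)+1$. In particular, we can always move between $(i,+1)$ and $(i,-1)$. We can also move from $(j-1,+1)$ to $(j,+1)$ along an edge of $G$. A move from index $i$ to index $j$ has weight at most $t_j-t_i+2R$. So it remains only to count moves.

Fix signs $\sigma_0,\sigma_1$. We go from $(0,\sigma_0)$ to $(s,\sigma_1)$ in rounds. Suppose that we are at $(i,\sigma)$, and let $F=\out(i,\sigma)$. If $\inn(s,\sigma_1)\le F+1$, we finish with one move. Otherwise $t_s+z_s>F+1$, and we let $j\ge i$ be the first index with $t_j+z_j>F+1$. The round is one of the following.
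\begin{itemize}
\item If $t_j-z_j\le F+1$, move to $(j,-1)$. The new value of $\out$ is $t_j+z_j>F+1$.
\item Otherwise $j>i$, because $t_i-z_i\le F$. Move to $(j-1,+1)$, which is allowed by the minimality of $j$, and cross the edge of $G$ to $(j,+1)$. The new value of $\out$ is $t_j-z_j>F+1$.
\end{itemize}
Each round raises $\out$ by more than $1$, and uses at most two hops, of which at most one is not in $H_L$. The number of rounds is therefore at most
\[g=\max\{0,\lceil\ell+\sigma_0z_0+\sigma_1z_s-1\rceil\}~.\]
An $x_0$--$x_s$ walk thus needs at most $2g+1$ hops, plus one hop for each of $\sigma_0,\sigma_1$ that equals $-1$.

If $\beta=2h$, choose opposite signs with $\sigma_0z_0+\sigma_1z_s\le0$. Then $g\le h-1$, and we use at most $2h$ hops.

If $\beta=2h+1$ and $z_0+z_s\le\frac12$, choose both signs positive, so that $g\le h$. If $\beta=2h+1$ and $z_0+z_s>\frac12$, choose both signs negative, so that $g\le h-1$. In both cases we use at most $2h+1$ hops.
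\end{proof}

\subsection{Tools for Dense Vertices}

The first tool joins two vertices that both have large balls.

\begin{lemma}\label{lem:link}
For every $U\subseteq V$ there is a set $\Link(U)$ of $O(n\log^4n)$ pairs with the following property. Let $u,v\in V$ and $r,r'\ge0$. Suppose that $B_U(u,r)$ and $B_U(v,r')$ are nonempty, and that
\[|B_U(c,r+r'+d(u,v))|\le2\,|B_U(u,r)|\cdot|B_U(v,r')|\qquad\text{for every }c\in U~.\]
Then $\Link(U)$ contains a $u$--$v$ walk with at most three hops and weight at most $2r+2r'+d(u,v)$.
\end{lemma}

\begin{proof}
For each integer $0\le a\le\log n$, sample two subsets $A_a,A_a'\subseteq U$. Each contains every vertex of $U$ with probability $\min\{1,6\cdot2^{-a}\ln n\}$, and all choices are independent. Break ties between distances by a fixed order. Join every vertex of $V$ to its nearest vertex in each sampled set. For all $a,a'$, join every $c\in A_a$ to those vertices of $A'_{a'}$ that are among the $8\cdot2^{a+a'}$ vertices of $U$ nearest to $c$.

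Each pair $a,a'$ contributes $O(n\log^2n)$ pairs in expectation. With probability $1-O(1/n)$, for every $x\in V$ and every $a$ with $2^a\le|U|$, both $A_a$ and $A'_a$ meet the $2^a$ vertices of $U$ nearest to $x$. Fix an outcome with this property and with size $O(n\log^4n)$.

Let $a=\lfloor\log|B_U(u,r)|\rfloor$ and $a'=\lfloor\log|B_U(v,r')|\rfloor$. Then $u$ is joined to some $c\in A_a$ within distance $r$, and $v$ is joined to some $c'\in A'_{a'}$ within distance $r'$. We have $d(c,c')\le r+r'+d(u,v)$. The ball of this radius around $c$ has fewer than $8\cdot2^{a+a'}$ vertices of $U$. So $c$ and $c'$ are equal or joined.
\end{proof}

The second tool ranks vertices by their density relative to a given growth function.

\begin{lemma}\label{lem:rank}
Let $U\subseteq V$, let $I$ be an interval that starts at $0$ and contains it, and let $f:I\to[0,\infty)$ satisfy $f(0)=0$. There are sets $U=U_J\supseteq\dots\supseteq U_0\supseteq U_{-1}=\emptyset$, where $J=\lfloor\log n\rfloor$, such that:
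\begin{enumerate}
\item Every $x\in U_j$ and $r\in I$ satisfy $|B_{U_j}(x,r)|<2^{j+1}q^{f(r)}$.
\item Every $x\in U_j\setminus U_{j-1}$ has a radius $r\in I$ with $|B_{U_j}(x,r)|\ge2^jq^{f(r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_{j-1}$ be the set of $x\in U_j$ with $|B_{U_j}(x,r)|<2^jq^{f(r)}$ for all $r\in I$. Item 2 holds by definition. Item 1 holds for $j=J$ because $n<2^{J+1}$, and for smaller $j$ because $U_j\subseteq U_{j+1}$. Taking $r=0$ shows that $U_{-1}=\emptyset$.
\end{proof}

In item 2, we call $j$ the \emph{rank} of $x$, and we fix one such $r$ as its \emph{witness}.

\subsection{General Graphs}\label{sec:general}

We now handle a single distance scale.

\begin{lemma}\label{lem:scale}
Let $\beta\ge3$ and $D=\beta/2$, and assume that $D\ln(2k)\le10^{-4}k$. There is a set $H$ of $O(n^{1+1/k}\log^7n)$ pairs such that every $u,v$ with $d(u,v)\le D$ are joined in $G\cup H$ by a walk with at most $\beta$ hops and weight at most $2k+O(D\log k)$. If $\beta$ is even, at most $\beta/2-1$ of these hops are not in $H$.
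\end{lemma}

\begin{proof}
\textbf{Parameters.} Put
\[\kappa=\frac{400D}k~,\qquad A=1000D~,\qquad\gamma=1-\kappa\ln(2k)~,\qquad K=\frac{k+A+A\ln(2k)}\gamma~.\]
The assumption gives $\kappa\le0.04$, $\gamma\ge0.96$ and $k\le K\le2k$. Also, $K=k+O(D\log k)$. We will find a walk of weight at most $2K+5D$.

We use two growth functions. The first is $b(r)=r^{1-\kappa}$. It is increasing and subadditive, and satisfies
\begin{equation}\label{eq:b}
b(r)\ge\gamma r\ \text{ for }r\le2k~,\qquad b(r)\le r\ \text{ for }r\ge1~,\qquad b((2+\kappa)r)\le2b(r)~.
\end{equation}
The last inequality holds since $(1-\kappa)\ln(2+\kappa)\le(1-\kappa)(\ln2+\frac\kappa2)\le\ln2$.

The second function is
\[g(r)=\gamma r-A\ln\frac K{K-r}\qquad\text{for }0\le r\le K^*=K-A/\gamma~,\]
extended by $g(r)=g(K^*)$ for $r>K^*$. On $[0,K^*]$ we have $g'(r)=\gamma-\frac A{K-r}$, which vanishes at $K^*$. So $g$ is concave and nondecreasing, with slope at most $1$. Moreover,
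\[g(K^*)=k+A\ln(2k)-A\ln(\gamma K/A)\ge k~.\]

\medskip\noindent\textbf{Construction.} Apply Lemma \ref{lem:rank} to $V$ with the function $g$ on $[0,\infty)$. This gives sets $U_j$, and \emph{outer} ranks and witnesses. Since $q^k>n$, every outer witness is smaller than $K^*$. Add $\Link(U_j)$ to $H$ for every $j$.

For every $j$ and every power of two $\rho\in[A/2,K]$, do the following. Let
\[L=L(j,\rho)=\left\{x\in U_j:\ |B_{U_j}(x,r)|<q^{b(r)-3}\text{ for all }r\in[\rho/3,\rho]\right\}~.\]
Apply Lemma \ref{lem:rank} to $L$ with the function $b$ on $[0,\rho]$. This gives sets $W_i$, and \emph{inner} ranks and witnesses. By the definition of $L$, every inner witness is smaller than $\rho/3$. Add $\Link(W_i)$ to $H$ for every $i$.

Call a vertex of $L$ \emph{dense} if its inner rank $i$ satisfies $2^i\ge q^{80}$. Let $L_0$ be the set of the other vertices of $L$. It is one of the sets $W_i$, so
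\begin{equation}\label{eq:L0}
|B_{L_0}(x,r)|\le q^{81+b(r)}\qquad\text{for }x\in L_0,\ r\le\rho~.
\end{equation}

We check that $L_0$ satisfies (\ref{eq:slow}) with $R=\min\{168/\kappa,\rho/3\}$. Split the sum into at most $2k+1$ shells $r<d(x,y)\le\min\{r+1,\rho\}$, for $r=R,R+1,\dots$. Note that $r\ge1$ and $b(r+1)\le b(r)+1$.
\begin{itemize}
\item If $r\ge\rho/3$, the definition of $L$ bounds the contribution of the shell by $q^{b(r)-2-r}\le q^{-2}$.
\item If $r<\rho/3$, then $r\ge168/\kappa$. Hence $r-b(r)\ge r(1-e^{-\kappa})\ge\kappa r/2\ge84$. By (\ref{eq:L0}), the contribution is at most $q^{82+b(r)-r}\le q^{-2}$.
\end{itemize}
The total is at most $(2k+1)/q^2\le\frac12$. Add the set $H_{L_0}$ of Lemma \ref{lem:scaling} to $H$.

There are $O(\log n\log k)$ choices of $(j,\rho)$, and each adds $O(n\log^5n+nq\log^3n)$ pairs. Since $k\le\log n$, the size of $H$ is as claimed.

\medskip\noindent\textbf{The reach of a dense vertex.} Let $x\in L$ be dense, with inner rank $i$ and inner witness $r$. Define its \emph{reach} as $t(x)=20+\kappa r/4$. We claim:
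\begin{quote}
$(\ast)$ If $t\le t(x)$ and $y,y'$ are within distance $t$ of $x$, then $H$ contains a $y$--$y'$ walk with at most three hops and weight at most $4r+4t+d(y,y')$.
\end{quote}
Indeed, both $B_{W_i}(y,r+t)$ and $B_{W_i}(y',r+t)$ contain $B_{W_i}(x,r)$, so each has at least $2^iq^{b(r)}$ vertices. Since $r<\rho/3$ and $\rho\ge750$, we have
\[2(r+t)+d(y,y')\le(2+\kappa)r+80\le\rho~.\]
By (\ref{eq:b}) and subadditivity, a ball of this radius centered in $W_i$ has at most
\[2^{i+1}q^{2b(r)+80}\le2\left(2^iq^{b(r)}\right)^2\]
vertices of $W_i$. So $(\ast)$ follows from Lemma \ref{lem:link}.

\medskip\noindent\textbf{Finding the walk.} Let $P$ be a shortest $u$--$v$ path, of weight at most $D$. Let $x^*$ be a vertex of $P$ with the largest outer rank $j$, and let $r^*$ be its outer witness. All vertices of $P$ lie in $U_j$. Let $\rho$ be the power of two with
\[(K-r^*)/2<\rho\le K-r^*~.\]
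Since $r^*<K^*$, we have $\rho\in[A/2,K]$. Let $L=L(j,\rho)$.

\smallskip\noindent\emph{Case 1: some vertex $y$ of $P$ is not in $L$.} Then $|B_{U_j}(y,r)|\ge q^{b(r)-3}$ for some $r\in[\rho/3,\rho]$. Hence
\[|B_{U_j}(u,r^*+D)|\ge2^jq^{g(r^*)}~,\qquad|B_{U_j}(v,r+D)|\ge q^{b(r)-3}~.\]
By concavity, and since $g'(r^*)\le\gamma-\frac A{2\rho}$,
\[g(r^*+r+3D)\le g(r^*)+\gamma r-\frac A6+3D\le g(r^*)+b(r)-3~.\]
Together with item 1 of Lemma \ref{lem:rank}, this is the hypothesis of Lemma \ref{lem:link} for $U_j$, with radii $r^*+D$ and $r+D$. We get a walk with three hops and weight at most $2(r^*+r)+5D\le2K+5D$.

In the remaining cases, all vertices of $P$ lie in $L$.

\smallskip\noindent\emph{Case 2: some dense vertex $x$ of $P$ has $t(x)\ge D$.} Apply $(\ast)$ to $u,v$ with $t=D$. We get a walk with three hops and weight at most $\frac43\rho+5D\le2K+5D$.

\smallskip\noindent\emph{Case 3: $P$ has no dense vertex.} Since $D\le\rho/3$, Lemma \ref{lem:route} applies to $L_0$. It gives the required hop counts, and weight at most $D+2R\beta\le D+672D/\kappa\le D+2k$.

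\smallskip\noindent\emph{Case 4: $P$ has dense vertices, and each has reach smaller than $D$.} Place every vertex $x$ of $P$ at the point $d(u,x)$ of $[0,D]$. For a dense $x$, let $I_x$ be the set of points of $[0,D]$ within distance $t(x)$ of $x$. This is an interval of length at least $t(x)\ge20$.

Take a minimal subfamily of these intervals that has the same union, and let $a\ge1$ be its size. By minimality, every point lies in at most two chosen intervals. So the union has length at least $10a$, and the reaches of the chosen vertices sum to at most $2D$.

Partition the vertices of $P$ that lie in the union into at most $a$ \emph{blocks} of consecutive vertices, each contained in one chosen interval. The other vertices belong to $L_0$ and form at most $a+1$ maximal \emph{runs} of consecutive vertices. Every interval contains a vertex of $P$, so the segment spanned by a run is disjoint from the union. The runs therefore have total weight at most $D-10a$.

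We cross each block using $(\ast)$. We cross a run of weight $\ell$ using Lemma \ref{lem:route} with hopbound $2\max\{1,\lceil\ell\rceil\}\le2\ell+2$, where at most $\ell$ hops are not in $H$. Consecutive pieces are joined by edges of $P$, of which there are at most $2a$. The number of hops is at most
\begin{equation}\label{eq:count}
3a+\big(2(D-10a)+2(a+1)\big)+2a=\beta-13a+2\le\beta~.
\end{equation}
At most $(D-10a)+2a\le D-1$ of them are not in $H$.

It remains to bound the weight. A block served by $x$ with inner witness $r$ has excess weight at most $4r+4t(x)\le20t(x)/\kappa$. So the blocks have total excess at most $40D/\kappa$. By (\ref{eq:count}), the runs have total excess at most $2R\beta\le672D/\kappa$. The weight of the walk is at most $D+712D/\kappa\le D+2k$.
\end{proof}

Combining all scales gives the main result.

\begin{theorem}\label{thm:upper}
For every undirected weighted $n$-vertex graph and all integers $2\le k\le\log n$ and $\beta\ge2$, there is a hopset with hopbound $\beta$, stretch
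\[\frac{4k}\beta+O(\log k)~,\]
and size $O(n^{1+1/k}\log^8n\cdot\log\Lambda)$. The hidden constants are absolute.
\end{theorem}

\begin{proof}
If $\beta=2$, or if $k$ is below a sufficiently large absolute constant, use Theorem \ref{thm:TZ}. Otherwise, suppose first that $\beta$ satisfies the assumption of Lemma \ref{lem:scale}. Cover the range of distances by $O(k\log\Lambda)$ intervals of the form $[\Delta/(1+\frac1k),\Delta]$. For each of them, multiply all weights by $D/\Delta$ and apply Lemma \ref{lem:scale}. The union of the resulting sets has the claimed size, and its stretch is
\[\left(1+\frac1k\right)\cdot\frac{2k+O(D\log k)}D=\frac{4k}\beta+O(\log k)~.\]
If $\beta$ is too large for Lemma \ref{lem:scale}, replace it by the largest admissible value. That value is $\Theta(k/\log k)$ and gives stretch $O(\log k)$.
\end{proof}

\section{Sparse Graphs and Pairwise Spanners}\label{sec:more}

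\subsection{Hopsets for Sparse Graphs}

In Lemma \ref{lem:route}, a round needs two hops only when it crosses a heavy edge. When the size is measured in terms of $m$, we can afford to subdivide such edges.

\begin{theorem}\label{thm:sparse}
For every connected undirected weighted graph with $n$ vertices and $m$ edges, and all integers $2\le k\le\log n$ and $\beta\ge2$, there is a hopset with hopbound $\beta$, stretch $\frac{2k}{\beta-1}+O(\log k)$ and size $O(m^{1+1/k}\log^{10}n\cdot\log\Lambda)$.
\end{theorem}

\begin{proof}
Let $\eta=1/k$ and $D=(\beta-1)(1-\eta)$. As in Theorem \ref{thm:upper}, we may assume that $\beta\ge3$ and $D\ln(2k)\le10^{-4}k$, and it suffices to handle the pairs at distance at most $D$. Delete the edges heavier than $D$, and subdivide the others into edges of weight at most $\eta$. The resulting graph $G'$ has $O(mk^2)$ vertices and edges.

We first strengthen Lemma \ref{lem:route} for $G'$: for every integer $\beta'\ge3$, a path of weight $\ell\le(\beta'-1)(1-\eta)$ can be crossed with $\beta'$ hops, with weight at most $\ell+2R\beta'$. In the second type of round in that proof, we now move to $(j-1,-1)$. This is allowed, since $t_{j-1}-z_{j-1}\le t_{j-1}+z_{j-1}\le F+1$. The new value of $\out$ is
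\[t_{j-1}+z_{j-1}\ge t_j-\eta>F+1-\eta~.\]
So every round uses one hop, and the number of rounds is at most
\[\max\left\{0,\left\lceil\frac{\ell+\sigma_0z_0+\sigma_1z_s-1}{1-\eta}\right\rceil\right\}~.\]
If $z_0+z_s\le1$, choose both signs positive. There are at most $\beta'-1$ rounds and one further hop. Otherwise choose both signs negative. There are at most $\beta'-3$ rounds and three further hops.

Now repeat the proof of Lemma \ref{lem:scale} on $G'$, with the new value of $D$ and this stronger lemma. The construction and the weight estimates use only $D\ge\frac32$, $\beta\le2D$ and $D\ln(2k)\le10^{-4}k$, all of which hold. Cases 1 and 2 are unchanged, and Case 3 uses $\beta'=\beta$. In Case 4, a run of weight $\ell$ takes at most $\frac\ell{1-\eta}+3$ hops. So (\ref{eq:count}) becomes
\[3a+\big((\beta-1-10a)+3(a+1)\big)+2a=\beta+2-2a\le\beta~.\]
We obtain a set $H'$ such that $G'\cup H'$ has the required walks, of weight $2k+O(D\log k)$.

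It remains to remove the subdivision vertices. The \emph{owners} of a subdivision vertex are the two ends of its edge in $G$. An original vertex is its own owner. For every hop $\{x,y\}$ of $G'\cup H'$, add to $H$ all pairs formed by an owner of $x$ and an owner of $y$.

Take a walk in $G'\cup H'$ between original vertices, and expand its hops into shortest paths of $G'$. Replace every endpoint of a hop by the last original vertex visited up to that moment, which is one of its owners. This gives a walk in $H$ with no more hops and no larger weight.

The stretch is $\frac{2k}D+O(\log k)=\frac{2k}{\beta-1}+O(\log k)$. The size is that of Theorem \ref{thm:upper}, with $O(mk^2)$ in place of $n$.
\end{proof}

\subsection{Pairwise Spanners}

To obtain a pairwise spanner, we realize the hopset edges by a near-exact pairwise spanner, following \cite{KP22,ES23,NS24}. Each pair then pays only for the hops of its walk that are not in the hopset.

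\begin{theorem}\label{thm:pairwise}
For every undirected weighted $n$-vertex graph, every $\mathcal P\subseteq V^2$, and all integers $2\le k\le\log n$ and $h\ge1$, there is a $\mathcal P$-pairwise spanner with stretch $\frac{2k}{h+1}+O(\log k)$ and size
\[h|\mathcal P|+k^{O(\log k)}\cdot n^{1+1/k}\log^8n\cdot\log\Lambda~.\]
\end{theorem}

\begin{proof}
Let $\beta=2(h+1)$. As in Theorem \ref{thm:upper}, we may assume that Lemma \ref{lem:scale} applies: otherwise decrease $h$, or use the spanner of Theorem \ref{thm:TZ} if $k$ is bounded. Let $H$ be the hopset of Theorem \ref{thm:upper}. By Lemma \ref{lem:scale}, every pair of $\mathcal P$ has a walk with stretch $\frac{2k}{h+1}+O(\log k)$ in which at most $h$ hops are not in $H$. These hops are edges of $G$, and we add them to the spanner. We also add the $H$-pairwise $(1+\frac1k)$-spanner of Theorem \ref{thm:ES}. Replacing the hops of $H$ by paths in this spanner increases the stretch by $O(1)$.
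\end{proof}

\begin{remark}
Under the girth conjecture, the leading term in Theorem \ref{thm:pairwise} is optimal. Fix $\alpha\ge1$, $h$ and $k$ with $\alpha\le\frac{2k}{h+1}-1$, and take a graph with $\Omega(n^{1+1/k})$ edges and girth larger than $2k$. Repeatedly remove a path with $h+1$ edges. This is possible as long as a cycle remains, so we obtain $\Omega(n^{1+1/k})$ edge-disjoint paths. Let $\mathcal P$ consist of their pairs of endpoints.

If a $\mathcal P$-pairwise $\alpha$-spanner missed an edge of one of these paths, that edge would lie on a cycle of length at most $(\alpha+1)(h+1)\le2k$. Hence the spanner has at least $(h+1)|\mathcal P|=h|\mathcal P|+\Omega(n^{1+1/k})$ edges.
\end{remark}

\end{document}
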